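\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Long strings of congruent primes]
{Strings of congruent primes longer than $\log\log X$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Consecutive primes, Shiu strings, Maier matrix, sieve methods}
\subjclass[2020]{Primary 11N13; Secondary 11N05, 11N36}

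\begin{document}
\begin{abstract}
Fix coprime integers $a$ and $q\ge3$. We show that for all large $X$
there is a string of
\[
 \gg_q\log\log X
 \left(\frac{\log\log X}{\log\log\log X}\right)^{1/\tau(q)}
\]
consecutive primes below $X$, all congruent to $a$ modulo $q$, where
$\tau$ is the divisor function. When $q$ is an odd prime or $q=4$, the
length obtained is $\gg_q(\log\log X)^{3/2}(\log\log\log X)^{-1/2}$.
The best previous bound, due to Maynard, was of order $\log\log X$.
The proof has two parts. A sieve built on an auxiliary modulus leaves
many more integers in the class $a$ than in the other classes.
A weighted form of Maier's matrix method then makes all the unwanted
integers composite, while the others keep their expected share of primes
up to a constant factor.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Write $p_1<p_2<\cdots$ for the primes, and fix coprime integers $a$ and
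$q\ge3$. By a \emph{string of congruent primes} we mean a run of
consecutive primes
\[
 p_{n+1}\equiv p_{n+2}\equiv\cdots\equiv p_{n+m}\equiv a\pmod q.
\]
Let $S(X;q,a)$ be the greatest length $m$ of such a string with
$p_{n+m}\le X$. The problem is to determine how quickly $S(X;q,a)$
grows. Throughout, $\log_2X=\log\log X$ and $\log_3X=\log\log\log X$.

Chowla conjectured that there are infinitely many strings of length
two. Shiu~\cite{Shiu} proved this, and showed that strings of every
length exist. For $a\equiv\pm1\pmod q$ he obtained
\begin{equation}\label{eq:shiu}
 S(X;q,a)\gg_q\left(\frac{\log_2X}{\log_3X}\right)^{1/\varphi(q)},
\end{equation}
with a slightly weaker bound for general $a$.
Freiberg~\cite{Freiberg} found strings of length two in short intervals.
Banks, Freiberg and Turnage-Butterbaugh~\cite{BFT} used the Maynard--Tao
sieve to find strings of any given length in intervals of bounded
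length. With a uniform version of that sieve,
Maynard~\cite[Theorem~3.3]{Maynard} improved \eqref{eq:shiu} to
\begin{equation}\label{eq:maynard}
 S(X;q,a)\gg\log_2X.
\end{equation}

The order $\log_2X$ is a natural limit for Maynard's argument, which
finds $\gg\log k$ primes among $k\le(\log X)^{O(1)}$ linear forms. As
far as we know, \eqref{eq:maynard} has remained the best bound, and it
was not known for any $q$ whether
\begin{equation}\label{eq:question}
 \frac{S(X;q,a)}{\log_2X}\longrightarrow\infty\qquad(X\to\infty).
\end{equation}
We prove \eqref{eq:question} for every $q$ and $a$, with a gain of a
power of $\log_2X$.

To describe the power, let $2^\nu$ exactly divide $q$, and put
\begin{equation}\label{eq:kappa}
 q^*=\begin{cases}q/2,&8\nmid\nu,\\ q,&8\mid\nu,\end{cases}
 \qquad\kappa=\kappa(q)=\tau(q^*).
\end{equation}
In particular, $q^*=q$ when $q$ is odd. Our main result produces many
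blocks of consecutive integers in which only one residue class contains
primes.

\begin{theorem}[Blocks of congruent primes]\label{thm:block}
Let $q\ge3$, $(a,q)=1$ and $\epsilon>0$, and put
\[
 F(X)=\log_2X\left(\frac{\log_2X}{\log_3X}\right)^{1/\kappa(q)}.
\]
There is a constant $c=c(q,\epsilon)>0$ such that, for all sufficiently
large $X$, the interval $(X/2,X]$ contains at least $X^{1-\epsilon}$
pairwise disjoint blocks of consecutive integers with the following
properties. Each block has length at most $F(X)\log X$ and contains at
least $cF(X)$ primes, and every prime in it is congruent to $a$
modulo~$q$.
\end{theorem}

\begin{theorem}[Strings to every modulus]\label{thm:strings}
Let $q\ge3$ and $(a,q)=1$. For all sufficiently large $X$,
\[
 S(X;q,a)\gg_q\log_2X\left(\frac{\log_2X}{\log_3X}\right)^{1/\kappa(q)},
\]
and $\kappa(q)\le\min\{\tau(q),\varphi(q)\}$. In particular,
\eqref{eq:question} holds.
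\end{theorem}

The new bound is thus at least the product of \eqref{eq:shiu} and
\eqref{eq:maynard}. For prime moduli its exponent does not depend
on~$q$.

\begin{theorem}\label{thm:prime}
Suppose that $q$ is an odd prime, twice an odd prime, or $4$, and that
$(a,q)=1$. For all sufficiently large $X$,
\[
 S(X;q,a)\gg_q\frac{(\log\log X)^{3/2}}{(\log\log\log X)^{1/2}}.
\]
\end{theorem}

These results do not determine the true order of $S(X;q,a)$, for which
a random model suggests $\log X$. They also concern a fixed modulus.
Maynard's theorem allows $q\le(\log X)^{1-\epsilon}$ and places the
string in an interval of length $\epsilon\log X$; we obtain neither of
these refinements.

The proof of Theorem~\ref{thm:block} begins with a sieve by the primes
up to $x$, where $x$ is a small multiple of $\log X$. Suppose for
simplicity that $q$ is an odd prime, and choose an odd prime $r$ modulo
which $q$ is a quadratic nonresidue. Every number $rj+q$ is a nonresidue
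modulo $r$, so it has a prime factor which is a nonresidue. If
$q\mid j$, this factor can be $q$ itself. If $q\nmid j$, it must be some
other prime. Sieving the numbers $rj+q$ by the nonresidue primes other
than $q$ therefore removes nearly all $j$ with $q\nmid j$, and leaves
far more $j$ with $q\mid j$. We arrange that the latter correspond to
the class $a$. Once the remaining primes up to $x$ have been used, there
is a block with at most a small multiple of $x$ survivors in the wrong
classes and about $x(\log x/\log_2x)^{1/2}$ survivors in the right one.
Lemma~\ref{lem:translate} translates this block so that the first set
contains no prime and the second contains many.

Sieving by the primes outside a subgroup of residue classes is Shiu's
idea; he takes the trivial subgroup modulo $q$. The use of a linear form
whose values are forced to have a prime factor outside a subgroup comes
from Richards' work~\cite{Richards} on gaps between sums of two squares.
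Our exponent arises from working to an auxiliary modulus, chosen so that
the primes dividing $q$ generate the quotient group.

The weight in Lemma~\ref{lem:translate} is a version of the one
introduced by OpenAI~\cite[Proposition~1.2]{OpenAI} to make a list of
shifts composite, in work on long gaps between primes. In the choice of
coefficients, the restriction to coprime tuples, and the treatment of an
unwanted shift, we follow the detailed account by
Radomskii~\cite[Section~3]{Radomskii}. We need in addition that the
weight does not suppress primes at the other shifts. We prove this by
combining a conditional second-moment estimate with Gallagher's prime
number theorem~\cite{Gallagher}, which is also the basis of Maier's
matrix method~\cite{Maier}. All estimates for the weight are proved
below.

Section~\ref{sec:notation} collects notation, and
Section~\ref{sec:lemma} is devoted to Lemma~\ref{lem:translate}.
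The sieve is constructed, and Theorem~\ref{thm:block} proved, in
Section~\ref{sec:block}. Theorems~\ref{thm:strings}
and~\ref{thm:prime} follow in Section~\ref{sec:strings}.

\section{Notation}\label{sec:notation}

The letter $p$ always denotes a prime, and $v_p(n)$ is the exponent of
$p$ in $n$. The functions $\varphi$, $\tau$ and $\omega$ are Euler's
function, the number of divisors and the number of distinct prime
factors. We write $|\mathcal A|$ for the size of a finite set and put
$e(\theta)=e^{2\pi i\theta}$. A star on a sum over Dirichlet characters
restricts it to primitive characters. An empty product equals $1$.
For real symmetric matrices, $M\preceq M'$ means that $M'-M$ is positive
semidefinite.

The symbols $O$, $o$, $\ll$, $\gg$ and $\asymp$ have their standard
meanings. In Section~\ref{sec:lemma} the implied constants are absolute.
In Section~\ref{sec:block} they may depend on $q$ and $\epsilon$.
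The parameter $x$ is always sufficiently large in terms of the
quantities held fixed.

\section{A lemma on two sets of shifts}\label{sec:lemma}

\begin{lemma}\label{lem:translate}
There are absolute constants $0<\eta\le1$ and $\lambda_0\ge10$ such that
the following holds. Fix $\lambda\ge\lambda_0$, let $x$ be sufficiently
large, and put $X=e^{\lambda x}$. Then there is a prime
$p_*\ge\frac12\log x$, depending only on $x$, with this property.

Let $Q\le e^{2x}$ be a positive integer whose prime factors are at most
$x$ and different from $p_*$, and let $b\in\Z$. Let $\cG$ and $\cB$ be
disjoint sets of integers $h\in[1,x^2]$ satisfying $(b+h,Q)=1$, with
$\cG\ne\varnothing$ and $|\cB|\le\eta x$. Then there are at least
$Xe^{-5x}$ integers $n\equiv b\pmod Q$ in $(X/2,5X/6]$ such that $n+h$
is composite for every $h\in\cB$ and
\[
 |\{h\in\cG:\ n+h\text{ is prime}\}|
 \ge\frac{Q}{\varphi(Q)}\cdot\frac{|\cG|}{32\log X}.
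\]
\end{lemma}

\begin{remark}
The conclusion about $\cG$ alone is given by Maier's method, and the
conclusion about $\cB$ alone is of the type proved in~\cite{OpenAI}.
The point is that both hold for the same $n$.
\end{remark}

We first count primes with an arbitrary nonnegative periodic weight.
We then construct a weight whose conditional mean is very small at the
shifts in $\cB$ and of normal size at those in $\cG$. Set
\begin{equation}\label{eq:parameters}
 z=x^3,\qquad y=e^{\sqrt x},\qquad D=e^x,\qquad
 \cN=\{n\in(X/2,5X/6]:n\equiv b\ (\mathrm{mod}\ Q)\}.
\end{equation}

\subsection{The exceptional prime and periodic weights}

We use Gallagher's prime number theorem~\cite[Theorem~7]{Gallagher} in
the following form; see~\cite[Lemmas~4.1 and~4.3]{MV}. There are
absolute constants $c_1,c_2>0$ such that, if
$\exp(\sqrt{\log X})\le Z\le X^{c_1}$ and $X/2\le U\le2X/3$, then
\begin{equation}\label{eq:gallagher}
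 \sum_{1<f\le Z}\ \sideset{}{^*}\sum_{\substack{\chi\bmod f\\
 \chi\ne\widetilde\chi}}
 \Bigl|\sum_{U<p\le U+X/3}\chi(p)\log p\Bigr|
 \ll X\exp\left(-c_2\frac{\log X}{\log Z}\right).
\end{equation}
Here $\widetilde\chi$ is the exceptional character of level $Z$, if
there is one. It is real and primitive, it depends only on $Z$, and its
conductor $\widetilde f$ satisfies
$\widetilde f^{1/2}(\log\widetilde f)^2\gg\log Z$.

Take $Z=e^{4x}$. Choose $\lambda_0\ge\max\{10,4/c_1\}$ so large that the
left side of \eqref{eq:gallagher} is at most $X/24$ whenever
$\lambda\ge\lambda_0$ and $x$ is large. If $\widetilde\chi$ exists, let
$p_*$ be the largest prime factor of $\widetilde f$. The conductor of a
real primitive character is at most four times a squarefree number with
the same prime factors, so
\[
 x\le\widetilde f\le4\prod_{p\le p_*}p\le4^{p_*+1}.
\]
Hence $p_*\ge\frac12\log x$. If $\widetilde\chi$ does not exist, let
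$p_*$ be the least prime exceeding $x$. Put
\[
 P=\prod_{\substack{z<p\le y\\p\ne p_*}}p.
\]
Then $(P,Q)=1$ and $p_*\nmid PQ$.

For a function $f$ of period $P$, let $\E f$ be its mean over all
$n\bmod P$. Let $\E_hf$ be its mean over the classes $n\bmod P$ with
$(n+h,P)=1$. We say that $f$ has \emph{level} $L$ if it is a finite sum
of functions, each of which has a period $d\mid P$ with $d\le L$.

\begin{lemma}[Primes with a periodic weight]\label{lem:primes}
Let $w\ge0$ have level $D^2$, and let $h\in[1,x^2]$ be an integer with
$(b+h,Q)=1$. Then
\[
 \frac{X\,\E_hw}{4\varphi(Q)\log X}
 \le\sum_{\substack{n\in\cN\\n+h\text{ prime}}}w(n)
 \le\frac{X\,\E_hw}{\varphi(Q)\log X}.
\]
\end{lemma}

\begin{proof}
For $m\in(\Z/PQ\Z)^\times$, put $W(m)=w(m-h)$ if $m\equiv b+h\pmod Q$,
and $W(m)=0$ otherwise. Expand $W=\sum_\chi\widehat W(\chi)\chi$ in
Dirichlet characters modulo $PQ$. The coefficient of the principal
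character $\chi_0$ is the mean of $W$. Since $W\ge0$,
\[
 |\widehat W(\chi)|\le\widehat W(\chi_0)=\frac{\E_hw}{\varphi(Q)}
 \qquad\text{for every }\chi.
\]
The function $W$ is a sum of functions that factor through
$(\Z/Qd\Z)^\times$ with $d\mid P$ and $d\le D^2$. Thus
$\widehat W(\chi)=0$ unless the conductor of $\chi$ is at most
$QD^2\le Z$. Distinct characters modulo $PQ$ are induced by distinct
primitive characters, and none is induced by $\widetilde\chi$, because
$p_*\nmid PQ$.

Put $U=X/2+h$. All primes in $(U,U+X/3]$ are coprime to $PQ$. By
\eqref{eq:gallagher} and the prime number theorem,
\[
 \Bigl|\sum_{U<p\le U+X/3}W(p)\log p-\frac X3\,\widehat W(\chi_0)\Bigr|
 \le\left(\frac X{24}+o(X)\right)\widehat W(\chi_0).
\]
The sum over $p$ therefore lies between $X\widehat W(\chi_0)/4$ and
$X\widehat W(\chi_0)/2$. The lemma follows on writing $p=n+h$ and
noting that $\frac12\log X\le\log p\le\log X$.
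\end{proof}

\begin{lemma}[Finite averages]\label{lem:large-sieve}
If $R$ is a real function of level $D$, then
\[
 \sum_{n\in\cN}R(n)^2\le\frac XQ\,\E R^2,
 \qquad\max_{n\in\cN}R(n)^2\le D^2\,\E R^2.
\]
\end{lemma}

\begin{proof}
Write $R(b+Qt)=\sum_\xi c_\xi e(\xi t)$, where $\xi$ runs over distinct
fractions modulo $1$ whose denominators divide $P$ and are at most $D$.
There are at most $D^2$ such fractions, and they are $D^{-2}$-separated.
As $(P,Q)=1$, Parseval's identity gives $\sum|c_\xi|^2=\E R^2$. The
second assertion follows from the Cauchy--Schwarz inequality.

The dual form of the large sieve~\cite{MVLS} says that the sum of
$|\sum_\xi c_\xi e(\xi t)|^2$ over $N$ consecutive integers $t$ is at
most $(N+D^2)\sum|c_\xi|^2$. In our case $N\le X/(3Q)+1$ and
$X/Q\ge e^{8x}$, so $N+D^2\le X/Q$.
\end{proof}

\subsection{The coefficients}

Put
\[
 \sigma=\sum_{\substack{d\mid P\\1<d\le y}}\frac1{\varphi(d)\log d}.
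\]

\begin{lemma}[A divisor sum]\label{lem:sigma}
There is an absolute constant $0<\sigma_0\le1$ such that
$\sigma\ge\sigma_0$.
\end{lemma}

\begin{proof}
For $z\le t\le y$, let $G(t)=\sum_{d\mid P,\,d\le t}1/\varphi(d)$.
Each $n\le t$ factors as $n_1n_2$, where the prime factors of $n_1$ are
at most $z$ or equal to $p_*$, and the radical of $n_2$ is a divisor
$d\le t$ of $P$. The reciprocals of the integers with radical $d$ have
sum $1/\varphi(d)$. Hence, by Mertens' theorem,
\[
 \log t\le\sum_{n\le t}\frac1n
 \le2G(t)\prod_{p\le z}\left(1-\frac1p\right)^{-1}\ll G(t)\log x.
\]
It follows that, for some absolute $c_3>0$,
\[
 \begin{aligned}
 \sigma&\ge\sum_{\substack{d\mid P\\1<d\le y}}\frac1{\varphi(d)}
       \int_d^y\frac{dt}{t(\log t)^2}
 =\int_z^y\frac{G(t)-1}{t(\log t)^2}\,dt\\
 &\ge\frac{c_3}{\log x}\log\left(\frac{\log y}{\log z}\right)
       -\frac1{\log z}.
 \end{aligned}
\]
The last expression tends to $c_3/2$.
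\end{proof}

We now fix $\eta=\sigma_0/4$. For $d\mid P$, define
\[
 \alpha(1)=1,\qquad
 \alpha(d)=-\frac1{\sigma\log d}\quad(1<d\le y),\qquad
 \alpha(d)=0\quad(d>y).
\]
The definition of $\sigma$ gives
\begin{equation}\label{eq:cancellation}
 \sum_{d\mid P}\frac{\alpha(d)}{\varphi(d)}=0,\qquad
 \sum_{\substack{d\mid P\\d>1}}\frac{|\alpha(d)|}{\varphi(d)}=1,\qquad
 \sum_{d\mid P}\frac{\alpha(d)^2\log d}{\varphi(d)}=\frac1\sigma.
\end{equation}
Every divisor $d>1$ of $P$ exceeds $z$, so Lemma~\ref{lem:sigma} shows
that $|\alpha(d)|\le1$. Consequently $|\alpha(pd)|\le|\alpha(d)|$
whenever $pd\mid P$, and for every $p\mid P$ we have
\begin{equation}\label{eq:one-prime}
 \sum_{\substack{d\mid P\\p\mid d}}\frac{|\alpha(d)|}{\varphi(d)}
 \le\frac1{p-1}\sum_{d\mid P}\frac{|\alpha(d)|}{\varphi(d)}
 =\frac2{p-1}.
\end{equation}
Put
\[
 A=\sum_{d\mid P}\frac{\alpha(d)^2}{\varphi(d)}\ge1,\qquad
 \rho(d)=\frac{\alpha(d)^2}{A\varphi(d)}.
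\]
Thus $\rho$ is a probability distribution on the divisors $d\le y$
of~$P$.

\begin{lemma}[Random tuples]\label{lem:tuples}
Let $0\le l\le\eta x$, and let $d_1,\ldots,d_l$ be independent with
distribution $\rho$. The probability that $d_1\cdots d_l>D/y$ is at most
$e^{1-\sqrt x/2}$. The probability that the $d_i$ are not pairwise
coprime is $O(1/x)$.
\end{lemma}

\begin{proof}
We have $e^u\le1+2u$ for $0\le u\le1$, and $\log d\le\sqrt x$ on the
support of $\rho$. By \eqref{eq:cancellation},
\[
 \sum_{d\mid P}\rho(d)d^{1/\sqrt x}
 \le1+\frac2{\sqrt x}\sum_{d\mid P}\rho(d)\log d
 \le\exp\left(\frac2{\sigma_0\sqrt x}\right).
\]
Markov's inequality bounds the first probability by
\[
 \left(\frac Dy\right)^{-1/\sqrt x}
 \exp\left(\frac{2l}{\sigma_0\sqrt x}\right)
 \le\exp\left(1-\sqrt x+\frac{\sqrt x}2\right).
\]
Since $\rho(d)\le|\alpha(d)|/\varphi(d)$, it follows from
\eqref{eq:one-prime} that the second probability is at most
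$l^2\sum_{p>z}4/(p-1)^2\ll x^2/z=1/x$.
\end{proof}

\subsection{Local factors and second moments}

Write $\cB=\{s_1,\ldots,s_k\}$, where $0\le k\le\eta x$. For $p\mid P$
and $d\mid P$, put
\[
 \psi_p(m)=\begin{cases}-1,&p\mid m,\\ 1/(p-1),&p\nmid m,\end{cases}
 \qquad\psi_d(m)=\prod_{p\mid d}\psi_p(m).
\]
For $0\le l\le k$, let $\cD_l$ consist of the tuples
$\bm d=(d_1,\ldots,d_l)$ of pairwise coprime divisors of $P$ whose
product $[\bm d]=d_1\cdots d_l$ is at most $D$. For such a tuple, put
\[
 \Psi_{\bm d}(n)=\prod_{i=1}^l\psi_{d_i}(n+s_i),\qquad
 \alpha(\bm d)=\prod_{i=1}^l\alpha(d_i).
\]
The next lemma shows that the $\Psi_{\bm d}$ are nearly orthogonal, and
that they remain so when a further shift is required to be coprime
to~$P$.

\begin{lemma}[Second moments]\label{lem:moments}
Let $0\le l\le k$, let $c_{\bm d}$ be real numbers, and put
\[
 \Phi=\sum_{\bm d\in\cD_l}c_{\bm d}\Psi_{\bm d},\qquad
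 I=\sum_{\bm d\in\cD_l}\frac{c_{\bm d}^2}{\varphi([\bm d])}.
\]
For every integer $h\in[1,x^2]$ different from $s_1,\ldots,s_l$,
\[
 \E\Phi^2=(1+O(1/x))I,\qquad\E_h\Phi^2=(1+O(1/x))I.
\]
\end{lemma}

\begin{proof}
Fix $p\mid P$. As $p>x^3$, the integers $h,s_1,\ldots,s_l$ are distinct
modulo $p$. Put $f_{p,0}=1$ and $f_{p,i}(n)=\sqrt{p-1}\,\psi_p(n+s_i)$
for $1\le i\le l$. Summing over the classes modulo $p$, we find for
distinct $i,j\ge1$ that
\[
 \E f_{p,i}=0,\qquad\E f_{p,i}^2=1,\qquad
 \E f_{p,i}f_{p,j}=-\frac1{p-1}.
\]
Let $f=\sum_{i=0}^lu_if_{p,i}$ with real $u_i$, and write
$U_1=\sum_{i\ge1}u_i$ and $U_2=\sum_{i\ge1}u_i^2$. Then $U_1^2\le xU_2$,
and
\[
 \E f^2=u_0^2+U_2+\frac{U_2-U_1^2}{p-1}
       =u_0^2+U_2+O\left(\frac{xU_2}p\right).
\]
The average $\E_hf^2$ omits only the class $-h$ modulo $p$, where
$f(-h)=u_0+U_1/\sqrt{p-1}$. Therefore
\[
 \E_hf^2-\E f^2=\frac{\E f^2-f(-h)^2}{p-1}
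 =O\left(\frac{U_2}p+\frac{|u_0U_1|}{p^{3/2}}\right)
 =O\left(\frac{u_0^2}{p^2}+\frac{xU_2}p\right),
\]
where we used $|u_0U_1|p^{-3/2}\le u_0^2/p^2+U_1^2/p$.

Let $M_p$ be the Gram matrix of $f_{p,0},\ldots,f_{p,l}$ with respect to
either $\E$ or $\E_h$. We have shown that
$0\preceq\Delta_p^-\preceq M_p\preceq\Delta_p^+$, where
\[
 \Delta_p^\pm=\operatorname{diag}
 \left(1\pm\frac C{p^2},\ 1\pm\frac{Cx}p,\ \ldots,\ 1\pm\frac{Cx}p\right)
\]
and $C$ is absolute. Under both averages, the residues of $n$ modulo the
different primes dividing $P$ are independent. Hence $\bigotimes_pM_p$
is the Gram matrix of the products $\prod_{p\mid P}f_{p,i(p)}$, with
$0\le i(p)\le l$. Tensoring with a positive semidefinite matrix
preserves $\preceq$. Replacing one factor at a time, we obtain
\begin{equation}\label{eq:tensor}
 \bigotimes_{p\mid P}\Delta_p^-\preceq\bigotimes_{p\mid P}M_p
 \preceq\bigotimes_{p\mid P}\Delta_p^+.
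\end{equation}

A tuple $\bm d\in\cD_l$ corresponds to the choice $i(p)=i$ for
$p\mid d_i$ and $i(p)=0$ for $p\nmid[\bm d]$. The resulting product is
$\sqrt{\varphi([\bm d])}\,\Psi_{\bm d}$. Thus $\Phi$ has coefficients
$c_{\bm d}/\sqrt{\varphi([\bm d])}$, and the sum of their squares is
$I$. Since $\omega([\bm d])\le\log D=x$, the diagonal entries belonging
to $\bm d$ in the two outer matrices of \eqref{eq:tensor} are
\[
 \prod_{p\mid P/[\bm d]}\left(1\pm\frac C{p^2}\right)
 \prod_{p\mid[\bm d]}\left(1\pm\frac{Cx}p\right)
 =1+O\left(\frac1z+\frac{x^2}z\right)=1+O\left(\frac1x\right).
\]
This proves both assertions.
\end{proof}

\subsection{The weight at the two sets of shifts}

Define
\[
 R=\sum_{\bm d\in\cD_k}\alpha(\bm d)\Psi_{\bm d},\qquad w=R^2.
\]
The function $\Psi_{\bm d}$ has period $[\bm d]$, so $R$ has level $D$
and $w$ has level $D^2$. When $k=0$, we have $w=1$.

\begin{lemma}[Means of the weight]\label{lem:weight}
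We have $\E w=(1+O(1/x))A^k$. Moreover,
\[
 \E_hw=(1+O(1/x))A^k\quad(h\in\cG),\qquad
 \E_hw\ll x^{-4}A^k\quad(h\in\cB).
\]
\end{lemma}

\begin{proof}
For $\Phi=R$, the sum $I$ in Lemma~\ref{lem:moments} is $A^k$ times the
probability that a random $k$-tuple as in Lemma~\ref{lem:tuples} belongs
to $\cD_k$. This probability is $1+O(1/x)$. As $\cG$ and $\cB$ are
disjoint, the first two assertions follow.

For the last assertion, we may assume by symmetry that $h=s_k$. If
$(n+s_k,P)=1$, then $\psi_d(n+s_k)=1/\varphi(d)$ for every $d\mid P$.
Summing over the last coordinate of the tuple, we see that for these $n$
\begin{equation}\label{eq:collapsed}
 R(n)=\sum_{\bm d\in\cD_{k-1}}
       \delta([\bm d])\alpha(\bm d)\Psi_{\bm d}(n),\qquad
 \delta(v)=\sum_{\substack{d\mid P,\ d\le D/v\\(d,v)=1}}
       \frac{\alpha(d)}{\varphi(d)}.
\end{equation}
The term $d=1$ always occurs in $\delta(v)$, because $v\le D$. By
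\eqref{eq:cancellation}, $\delta(v)$ is therefore the sum of
$|\alpha(d)|/\varphi(d)$ over the divisors $d$ of $P$ that do not occur.
In particular, $0\le\delta(v)\le1$. If $v\le D/y$, every such divisor
with $\alpha(d)\ne0$ has a prime factor in common with $v$, and
\eqref{eq:one-prime} gives
\[
 \delta(v)\le\sum_{p\mid v}\frac2{p-1}\ll\frac xz=x^{-2}.
\]
Apply Lemma~\ref{lem:moments} to \eqref{eq:collapsed}, with $l=k-1$ and
$h=s_k$. Bounding the contribution of $[\bm d]>D/y$ by
Lemma~\ref{lem:tuples}, we obtain
\[
 \E_{s_k}w\ll A^{k-1}\sum_{\bm d\in\cD_{k-1}}
       \delta([\bm d])^2\prod_{i=1}^{k-1}\rho(d_i)
 \ll A^{k-1}\bigl(x^{-4}+e^{-\sqrt x/2}\bigr)\ll x^{-4}A^k.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Lemma~\ref{lem:translate}]
Let $N_\cG(n)$ and $N_\cB(n)$ count the primes $n+h$ with $h\in\cG$ and
$h\in\cB$, respectively. Put
\[
 M=\frac Q{\varphi(Q)}\cdot\frac{|\cG|}{32\log X},\qquad
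 Y=\frac XQA^k.
\]
Lemmas~\ref{lem:primes}, \ref{lem:large-sieve} and~\ref{lem:weight},
together with $k\le x$, give
\[
 \begin{gathered}
 \sum_{n\in\cN}w(n)N_\cG(n)\ge4MY,\qquad
 \sum_{n\in\cN}w(n)\le2Y,\\
 |\cG|\sum_{n\in\cN}w(n)N_\cB(n)\ll x^{-3}MY.
 \end{gathered}
\]
Hence
\[
 \sum_{n\in\cN}w(n)\bigl(N_\cG(n)-M-|\cG|N_\cB(n)\bigr)\ge MY.
\]
Since $N_\cG(n)\le|\cG|$, a term can be positive only if $N_\cB(n)=0$
and $N_\cG(n)>M$. By Lemma~\ref{lem:large-sieve}, no term exceeds
$2D^2A^k|\cG|$. The number of positive terms is therefore at least
\[
 \frac{MY}{2D^2A^k|\cG|}=\frac X{64\varphi(Q)D^2\log X}
 \ge\frac{Xe^{-4x}}{64\lambda x}\ge Xe^{-5x}.\qedhere
\]
\end{proof}

\section{Proof of the block theorem}\label{sec:block}

The auxiliary modulus is supplied by the following special case of the
Grunwald--Wang theorem~\cite[Chapter~X]{ArtinTate}, for which we include
a proof. Its condition at the prime $2$ explains the two cases in
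\eqref{eq:kappa}.

\begin{lemma}[Characters with prescribed values]\label{lem:characters}
Let $\Sigma$ be a finite set of primes, let $p\in\Sigma$, and let
$n\ge2$. If $p=2$, assume that $8\nmid n$. Then there is a Dirichlet
character $\chi$ of order $n$, with modulus divisible by no prime of
$\Sigma$, such that $\chi(p)$ has order $n$ and $\chi(p')=1$ for all
other $p'\in\Sigma$.
\end{lemma}

\begin{proof}
By multiplying characters of coprime orders, we may assume that $n$ is a
power of a prime $\ell$. Let $K_0$ be the field of $n$th roots of unity,
and let $K$ be obtained from $K_0$ by adjoining the $n$th roots of all
$p'\in\Sigma\setminus\{p\}$. We claim that $p^{1/\ell}\notin K$.

Otherwise $p^{n/\ell}$ is an $n$th power in $K$, and Kummer theory gives
\[
 p^{n/\ell}=\beta^n\prod_{p'\in\Sigma\setminus\{p\}}(p')^{m(p')}
 \qquad(\beta\in K_0^\times,\ m(p')\in\Z).
\]
Every prime other than $\ell$ is unramified in $K_0$. If $p\ne\ell$, a
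valuation above $p$ gives $n\mid n/\ell$, which is false. If $p=\ell$,
valuations above the primes $p'$ give $n\mid m(p')$, so that
$p^{n/p}=\gamma^n$ for some $\gamma\in K_0$. Then $\gamma^p/p$ is an
$(n/p)$th root of unity, and hence a $p$th power in $K_0$. Thus $K_0$
contains a root of $t^p-p$. For odd $p$, such a root generates a field
that is not normal over $\Q$, whereas $K_0$ is abelian. For $p=2$, we
have $K_0\subseteq\Q(i)$, which does not contain $\sqrt2$. This proves
the claim.

Both $K$ and $K(p^{1/\ell})$ are Galois over $\Q$. By Chebotarev's
theorem, some prime $r\notin\Sigma\cup\{\ell\}$ splits completely in the
first field but not in the second. Then $r\equiv1\pmod n$, each $p'$ is
an $n$th power modulo $r$, and $p$ is not an $\ell$th power modulo $r$.
Any character of order $n$ modulo $r$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
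Take $\eta$ and $\lambda_0$ from Lemma~\ref{lem:translate}, and put
\begin{equation}\label{eq:block-parameters}
 \begin{gathered}
 \lambda=\max\{\lambda_0,5/\epsilon\},\qquad x=\frac{\log X}\lambda,
 \qquad g=\frac q{q^*}\in\{1,2\},\\
 T=\left(\frac{\log x}{\log_2x}\right)^{1/\kappa},\qquad
 H=\lfloor xT\log x\rfloor.
 \end{gathered}
\end{equation}
Then $T\log x=(1+o(1))F(X)$ and $2H\le x^2$. Let $p_*$ be the prime
supplied by Lemma~\ref{lem:translate}. For large $X$ it exceeds $q$.

\medskip\noindent\textit{The auxiliary modulus.}
Let $\Sigma$ be the set of primes dividing $q$. For each $p\mid q^*$,
apply Lemma~\ref{lem:characters} with $n=v_p(q^*)+1$ to obtain a
character $\chi_p$. This is permitted for $p=2$: by \eqref{eq:kappa},
$n$ is then either $\nu$ with $8\nmid\nu$, or the odd number $\nu+1$.
Let $r$ be the product of the moduli of these characters, and let
$\Gamma\le(\Z/r\Z)^\times$ be the intersection of their kernels. These
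objects depend only on $q$, and $(r,q)=1$. We write $p\in\Gamma$ if
$p\nmid r$ and the class of $p$ lies in $\Gamma$.

The values $\chi_p(p')$ for $p,p'\mid q^*$ show that the map
$(\chi_p)_{p\mid q^*}$ has image $\prod_{p\mid q^*}\mu_{v_p(q^*)+1}$,
where $\mu_n$ denotes the group of $n$th roots of unity. Thus $\Gamma$
has index $\tau(q^*)=\kappa$. It has the following property.
\begin{equation}\label{eq:switch}
 \begin{minipage}{0.82\textwidth}
 If $m\ge1$, $m\equiv q^*\pmod r$, and every prime factor of $m$ either
 divides $q$ or lies in $\Gamma$, then $q^*\mid m$.
 \end{minipage}
\end{equation}
Indeed, for each $p\mid q^*$ we have
\[
 \chi_p(p)^{v_p(m)}=\chi_p(m)=\chi_p(q^*)=\chi_p(p)^{v_p(q^*)}.
\]
So $v_p(m)\equiv v_p(q^*)$ modulo $v_p(q^*)+1$, which forces
$v_p(m)\ge v_p(q^*)$.

\medskip\noindent\textit{The first sieve.}
Divide the primes $p\le x$ with $p\nmid qp_*$ into two sets. Let $\cP_1$
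consist of those with $p\nmid r$ and $p\notin\Gamma$, and let $\cP_2$
consist of the rest. Put
\[
 Q=q\prod_{p\in\cP_1\cup\cP_2}p,\qquad
 V=\prod_{p\in\cP_2}\left(1-\frac1p\right).
\]
For large $x$ we have $2H<Q\le q4^x\le e^{2x}$ and
$Q/\varphi(Q)\gg\log x$. Mertens' theorem in arithmetic progressions
gives, for $t\ge2$,
\begin{equation}\label{eq:mertens}
 \prod_{\substack{p\le t\\p\in\Gamma}}\left(1-\frac1p\right)
 \asymp(\log t)^{-1/\kappa}.
\end{equation}
Adding or removing a bounded number of primes does not affect this
estimate. In particular, $V\asymp(\log x)^{-1/\kappa}$.

Consider the linear form $L(j)=rj+q^*$. Let $\cJ$ be the set of integers
$1\le j\le H$ for which $L(j)$ has no prime factor in $\cP_1$, and put
\[
 \cJ_+=\{j\in\cJ:q^*\mid j\},\qquad\cJ_-=\{j\in\cJ:q^*\nmid j\}.
\]
We shall prove that
\begin{equation}\label{eq:counts}
 |\cJ_+|\gg\frac H{\log x}(\log x)^{1/\kappa},\qquad
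 |\cJ_-|\ll\frac H{\log x}(\log_2x)^{1/\kappa}.
\end{equation}

\medskip\noindent\textit{The lower bound for $\cJ_+$.}
Put $H_1=H/q^*$. Suppose that $1<m\le H_1$, that $m\equiv1\pmod r$, and
that all prime factors of $m$ lie in $\Gamma$. Then $j=q^*(m-1)/r$
satisfies $L(j)=q^*m$, and so belongs to $\cJ_+$.

We construct such integers as $m=m'p$. Here $m'\le H_1^{1/3}$ has all
its prime factors in $\Gamma$, while $H_1^{1/2}<p\le H_1/m'$ and
$m'p\equiv1\pmod r$. The congruence ensures that $p\in\Gamma$. Different
pairs $(m',p)$ give different $m$, since $p$ is the only prime factor of
$m$ exceeding $H_1^{1/2}$. By the prime number theorem for progressions
modulo $r$, each $m'$ admits $\gg H/(m'\log x)$ primes $p$. Finally,
factoring each integer up to $H_1^{1/3}$ according to its primes in and
outside $\Gamma$, and using \eqref{eq:mertens}, we have
\[
 \sum_{m'}\frac1{m'}\ge
 \prod_{\substack{p\le H_1^{1/3}\\p\notin\Gamma}}\left(1-\frac1p\right)
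 \sum_{n\le H_1^{1/3}}\frac1n\gg(\log x)^{1/\kappa}.
\]
This gives the first estimate in \eqref{eq:counts}.

\medskip\noindent\textit{The upper bound for $\cJ_-$.}
Let $j\in\cJ_-$. Then $L(j)\equiv q^*\pmod r$, so $(L(j),r)=1$. Also
$q^*\nmid L(j)$, because $(r,q^*)=1$. By \eqref{eq:switch}, $L(j)$ has a
prime factor $p\nmid qr$ outside $\Gamma$. As $p\notin\cP_1$, either
$p=p_*$ or $p>x$.

The values $L(j)$ are distinct and at most $L(H)\ll H$. The first case
therefore accounts for at most $L(H)/p_*\ll H/\log x$ values of $j$. In
the second case $L(j)=mp$, where $m$ has no prime factor in $\cP_1$ and
\[
 m\le H_2:=L(H)/x\ll(\log x)^2.
\]
For each such $m$ we have $L(H)/m\ge x$, so there are
$\ll H/(m\log x)$ possible primes $p$. By \eqref{eq:mertens},
\[
 \sum_m\frac1m\le
 \prod_{\substack{p\le H_2\\p\notin\cP_1}}\left(1-\frac1p\right)^{-1}
 \ll(\log_2x)^{1/\kappa}.
\]
This completes the proof of \eqref{eq:counts}.

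\medskip\noindent\textit{The second sieve.}
Choose $b\bmod Q$ uniformly at random subject to
\[
 b\equiv a\pmod q,\qquad rb\equiv q\pmod p\quad(p\in\cP_1).
\]
The residues of $b$ modulo the primes in $\cP_2$ are then independent
and uniform. Call $j\in\{1,\ldots,H\}$ a \emph{survivor} if
$(b+gj,Q)=1$. A survivor is \emph{good} if $q^*\mid j$, and \emph{bad}
otherwise. For a good survivor, $b+gj\equiv a\pmod q$.

For $p\in\cP_1$ we have $r(b+gj)\equiv gL(j)\pmod p$ and $p\nmid rg$.
So $p\mid b+gj$ if and only if $p\mid L(j)$, and every survivor lies in
$\cJ$. An element of $\cJ_+$ survives with probability exactly $V$,
since $(a,q)=1$. An element of $\cJ_-$ survives with probability at most
$V$. Let $N_+$ and $N_-$ be the numbers of good and bad survivors. By
\eqref{eq:block-parameters} and \eqref{eq:counts}, the mean of $N_+$ is
\[
 V|\cJ_+|\gg\frac H{\log x}\gg xT,
\]
and the mean of $N_-$ is at most
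\[
 V|\cJ_-|\ll\frac H{T\log x}\le x.
\]
Put $k_0=\lfloor\eta x\rfloor$. For some constant $c_4>0$, the mean of
$N_+-c_4T(k_0+N_-)$ is nonnegative. We may thus fix $b$ such that
\[
 N_+\ge c_4T(k_0+N_-).
\]
Partition $\{1,\ldots,H\}$ into at most $1+N_-/k_0$ intervals, each
containing at most $k_0$ bad survivors. One of these intervals, say
$\{j_1,\ldots,j_2\}$, contains at least $c_4Tk_0$ good survivors.

\medskip\noindent\textit{Translating the block.}
Let $\cG$ and $\cB$ be the sets of numbers $gj$, where $j$ runs over the
good and the bad survivors in $\{j_1,\ldots,j_2\}$, respectively. Then
$|\cG|\gg xT$ and $|\cB|\le\eta x$, and all the hypotheses of
Lemma~\ref{lem:translate} hold. The lemma gives at least
$Xe^{-5x}\ge X^{1-\epsilon}$ integers $n\equiv b\pmod Q$. To each of
them we attach the block of all integers in
\[
 [\,n+gj_1,\ n+gj_2\,].
\]
These blocks lie in $(X/2,X]$. They have length at most $2H$, and they
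are pairwise disjoint because $Q>2H$. Since $\lambda\ge10$, we also have
$2H\le F(X)\log X$.

Let $p$ be a prime in one of the blocks. If $g=2$, then $q$ is even and
$n\equiv a\pmod q$ is odd, so $p-n$ is even. In either case, therefore,
$p=n+gj$ with $j_1\le j\le j_2$. As $p$ is coprime to $Q$, the integer
$j$ is a survivor. It is not bad, because $n+h$ is composite for all
$h\in\cB$. Hence $j$ is good, and $p\equiv a\pmod q$.

Finally, the number of primes in each block is at least
\[
 \frac Q{\varphi(Q)}\cdot\frac{|\cG|}{32\log X}
 \gg\log x\cdot\frac{xT}{\lambda x}\gg F(X).
\]
This proves Theorem~\ref{thm:block}.
\end{proof}

\section{Strings of congruent primes}\label{sec:strings}

\begin{proof}[Proof of Theorem~\ref{thm:strings}]
Apply Theorem~\ref{thm:block} with $\epsilon=1/2$. The primes in any one
block are consecutive, at most $X$, and congruent to $a$ modulo $q$.
Hence $S(X;q,a)\ge c(q,1/2)F(X)$, which is the stated bound. Since
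$\log_2X/\log_3X\to\infty$, it implies \eqref{eq:question}.

The inequality $\kappa(q)\le\tau(q)$ follows from $q^*\mid q$. To
compare $\kappa(q)$ with $\varphi(q)$, consider one prime at a time. An
odd prime power $p^m$ exactly dividing $q$ contributes the factor
$m+1\le p^{m-1}(p-1)$ to $\kappa(q)$. If $\nu\ge1$, the power $2^\nu$
contributes $\nu$ when $8\nmid\nu$ and $\nu+1$ when $8\mid\nu$. In both
cases this is at most $2^{\nu-1}$. Thus $\kappa(q)\le\varphi(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
For each of the stated moduli, \eqref{eq:kappa} shows that $q^*$ is
prime. Therefore $\kappa(q)=2$, and Theorem~\ref{thm:strings} gives
\[
 S(X;q,a)\gg_q\log_2X\left(\frac{\log_2X}{\log_3X}\right)^{1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArtinTate}
E. Artin and J. Tate, \emph{Class Field Theory},
AMS Chelsea Publishing, Providence, RI, 2009.

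\bibitem{BFT}
W. D. Banks, T. Freiberg and C. L. Turnage-Butterbaugh,
\emph{Consecutive primes in tuples},
Acta Arith. \textbf{167} (2015), 261--266.

\bibitem{Freiberg}
T. Freiberg, \emph{Strings of congruent primes in short intervals},
J. London Math. Soc. (2) \textbf{84} (2011), 344--364; arXiv:1005.4703.

\bibitem{Gallagher}
P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$},
Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{Maier}
H. Maier, \emph{Chains of large gaps between consecutive primes},
Adv. Math. \textbf{39} (1981), 257--269.

\bibitem{Maynard}
J. Maynard, \emph{Dense clusters of primes in subsets},
Compos. Math. \textbf{152} (2016), 1517--1554.

\bibitem{MVLS}
H. L. Montgomery and R. C. Vaughan, \emph{The large sieve},
Mathematika \textbf{20} (1973), 119--134.

\bibitem{MV}
H. L. Montgomery and R. C. Vaughan,
\emph{The exceptional set in Goldbach's problem},
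Acta Arith. \textbf{27} (1975), 353--370.

\bibitem{OpenAI}
OpenAI, \emph{Improved long gaps between primes}, preprint, 2026.

\bibitem{Radomskii}
A. Radomskii, \emph{Additive complements to the primes and large gaps
between Romanoff numbers}, preprint, 2026, arXiv:2610.14127.

\bibitem{Richards}
I. Richards, \emph{On the gaps between numbers which are sums of two
squares}, Adv. Math. \textbf{46} (1982), 1--2.

\bibitem{Shiu}
D. K. L. Shiu, \emph{Strings of congruent primes},
J. London Math. Soc. (2) \textbf{61} (2000), 359--373.

\end{thebibliography}
\end{document}
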